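\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\Fp{{\mathbb F}_p}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\St{{\cal A}_p}
\def\Map{\mathop{\rm Map}\nolimits}
\def\Tor{\mathop{\rm Tor}\nolimits}
\newcommand{\stm}[2]{\vspace{3mm}\noindent{\bf #1.} {\sl #2}\vspace{3mm}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\vspace{3mm}}

\title{Free Loop Spaces with Finitely Generated Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the simply connected spaces whose free loop space has a finitely generated cohomology algebra. With coefficients in $\Fp$ they are, up to $p$-completion, the classifying spaces of connected $p$-compact groups. With integer coefficients they are the classifying spaces of connected finite loop spaces. The proof rests on a mapping theorem for finite generation. Applications to Steenrod operations and to spaces of higher dimensional spheres are included.
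\end{abstract}

\vspace{3mm}\noindent{\bf AMS Classification}: 55P35, 55R35, 55P45, 55T20, 13D03

\vspace{2mm}\noindent{\bf Key words}: Free loop space, Hochschild homology, Noetherian cohomology, $p$-compact group, finite loop space.

\section{Introduction and preliminaries}

Let $X$ be a connected space, $LX=\Map(S^1,X)$ its free loop space and
$$\Omega X\longrightarrow LX\longrightarrow X$$
the evaluation fibration, of which the constant loops form a section. When $X$ is simply connected and of finite type, the cohomology of $LX$ with coefficients in a field is the Hochschild homology of the cochain algebra of $X$ (\cite{J}). This paper is concerned with the following problem: {\sl for which spaces $X$ is the cohomology of $LX$ a finitely generated algebra?}

The problem has a counterpart in commutative algebra. M.~Vigu\'e-Poirrier conjectured that a finitely generated commutative algebra over a field is smooth as soon as its Hochschild homology algebra is finitely generated. N.~Dupont and Vigu\'e-Poirrier studied the question in characteristic zero, for graded algebras and for free loop spaces (\cite{DV}). L.~Avramov and S.~Iyengar then proved the conjecture for rings in all characteristics (\cite{AI}).

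As far as we know, the topological problem has remained open in characteristic $p$ and over the integers. The theorem for rings does not apply, since mod $p$ cochains have in general no commutative model. It also suggests the wrong answer: the cohomology of $LX$ can be finitely generated when that of $X$ is not smooth (section 4.3). We prove

\stm{Theorem A}{Let $X$ be a connected space whose fundamental group is a finite $p$-group, for instance a simply connected space. The algebra $H^*(LX;\Fp)$ is finitely generated if and only if the vector space $H_*(\Omega X;\Fp)$ is finite dimensional.}

The second condition means that the $p$-completion of $X$ is the classifying space of a $p$-compact group in the sense of W.~Dwyer and C.~Wilkerson (\cite{DW2}). Its sufficiency is an easy consequence of their work. The new assertion is its necessity. In particular the mod $p$ cohomology of the free loop space of a simply connected finite complex is never finitely generated, unless it is trivial. This fails rationally, as the odd spheres show.

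The closest earlier result is the theorem of Y.~F\'elix, J.-C.~Thomas and Vigu\'e-Poirrier that $LX$ has infinite Lusternik--Schnirelmann category when $X$ is simply connected, of finite type and not acyclic (\cite{FTV}). Recall also the mapping theorem (\cite{FH}, \cite{FHLT}), by which a bound on the category of the total space of a split fibration passes to the fibre. A Noetherian cohomology algebra may contain polynomial classes, so that no such bound is available here. Our main step is a substitute for the mapping theorem in this situation.

\stm{Theorem B}{Let $k$ be a prime field and $F\to E\to X$ a fibration which admits a section. Suppose that $X$ is simply connected, that $E$ is connected and that $F$ is an $H$-space. If $H^*(E;k)$ is a finitely generated algebra, then $H^*(F;k)$ is a finitely generated module over it.}

The proof applies the argument of the mapping theorem to a Koszul complex of the cochains on $E$, rather than to the cochains themselves. This use of Koszul complexes for spaces with Noetherian cohomology comes from Dwyer, Greenlees and Iyengar (\cite{DGI}). The retraction given by the section plays a role similar to that of algebra retracts in \cite{AI}.

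The mod $p$ cohomology of $LX$ also carries the Steenrod operations and the operator $\Delta$ of degree $-1$ defined by the rotation of loops. They do not help to generate it.

\stm{Theorem C}{Let $X$ be a simply connected space such that $H^*(X;\Fp)$ is finitely generated and $H_*(\Omega X;\Fp)$ is infinite dimensional. Then no finite set generates $H^*(LX;\Fp)$ under linear combinations, products, Steenrod operations and $\Delta$.}

The hypotheses hold for every simply connected finite complex with non-zero reduced mod $p$ homology. Next, by applying Theorem A at all primes, we obtain a characterization of finite loop spaces.

\stm{Theorem D}{Let $X$ be a simply connected space. The ring $H^*(LX;\Z)$ is finitely generated if and only if $\Omega X$ has the homotopy type of a finite complex.}

Finally we replace the circle by a sphere of higher dimension. Denote by $\Map_0(S^n,X)$ the space of null-homotopic maps. Here only the classifying spaces of tori remain.

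\stm{Theorem E}{Let $X$ be a simply connected space with finitely generated homotopy groups, and let $n\geq 2$. The algebra $H^*(\Map_0(S^n,X);\Fp)$ is finitely generated if and only if $\pi_2X$ has no $p$-torsion and the groups $\pi_iX$, $i\geq 3$, are finite of order prime to $p$.}

There are two parts. The first contains the necessary algebra and the proof of Theorem B, and the second contains the applications.

\vspace{3mm}
Part 1 -- Fibrations with a section

\vspace{1mm}
2. Preliminaries on cochain algebras

3. A mapping theorem for finite generation

\vspace{3mm}
Part 2 -- Loops and spheres

\vspace{1mm}
4. Proof of Theorem A

5. Steenrod operations and the rotation operator

6. Integer coefficients

7. Spaces of higher dimensional spheres

\section{Preliminaries on cochain algebras}

Spaces have the homotopy type of CW complexes. We write $H^*Y$ for $H^*(Y;k)$, where $k$ is a prime field, and $H^+Y$ for the ideal of classes of positive degree. In sections 2.3 and 2.4, and in Part 2, $k=\Fp$. A finitely generated graded commutative algebra is Noetherian, and this will be used without comment.

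\subsection{Cochains and their modules}

We regard the cochains $C^*Y$ as an $E_\infty$-algebra over $k$, that is, as a commutative algebra over the Eilenberg--Mac Lane spectrum of $k$ (\cite{EKMM}, \cite{Ma}). All tensor products of modules are derived. The homotopy category of $C^*Y$-modules is the derived category of the differential graded algebra of singular cochains. A base point makes $k$ into a $C^*Y$-algebra.

Let $F\to E\to X$ be a fibration in which $X$ is simply connected and $H^*X$, $H^*E$ are of finite type. Then $H^*F$ is of finite type, and the Eilenberg--Moore theorem states that the natural map of $C^*E$-algebras
$$C^*E\otimes_{C^*X}k\longrightarrow C^*F \eqno(1)$$
is an equivalence (see \cite{Ma}, section 5).

\subsection{Koszul modules}

Let $A=C^*Y$, let $M$ be an $A$-module and let $z\in H^+Y$ be a class of even degree. We denote by $A/z$ the cofibre of the multiplication by $z$ on $A$, and we put $M/z=M\otimes_A A/z$. Up to a shift of degrees in the last term, there is an exact sequence of $H^*Y$-modules
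$$0\to H^*M/zH^*M\to H^*(M/z)\to\{x\in H^*M\,:\,zx=0\}\to 0\,. \eqno(2)$$
For a sequence ${\bf z}=(z_1,\dots,z_d)$ we define $M/{\bf z}$ by iteration. If $\varphi:A\to B$ is a morphism of algebras, then $(A/{\bf z})\otimes_AB\simeq B/\varphi({\bf z})$.

\stm{Lemma 1}{If $Y$ is connected and $H^*Y$ is finitely generated, then there is a finite sequence ${\bf z}$ of classes of positive even degree such that $H^*(A/{\bf z})$ is finite dimensional.}

\pf Take for the $z_i$ the squares of a finite set of generators of positive degree. By (2) and induction, $H^*(A/{\bf z})$ is a finitely generated $H^*Y$-module which is annihilated by a power of each $z_i$. It is therefore a finitely generated module over a finite dimensional quotient of $H^*Y$. \eop

\subsection{Fibres with finite cohomology}

\stm{Lemma 2}{Let $\Phi\to E\to Y$ be a fibration with connected base. Suppose that $H^*Y$ is finitely generated, that $H^*\Phi$ is finite dimensional, and that $\pi_1Y$ acts on $H^*\Phi$ through a finite $p$-group. Then $H^*E$ is a finitely generated $H^*Y$-module.}

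\pf Each local system $H^q\Phi$ has a finite filtration with quotients isomorphic to the constant system $\Fp$. The term $E_2$ of the Serre spectral sequence is therefore a Noetherian $H^*Y$-module. So are its subquotient $E_\infty$ and, since there are finitely many rows, $H^*E$. \eop

\subsection{The Eilenberg--Moore filtration}

Denote by $\St$ the Steenrod algebra. Let $P$ be the homotopy pullback of two maps $Y_1\to Y\leftarrow Y_2$, where $Y$ is simply connected and the three spaces have cohomology of finite type. The Eilenberg--Moore spectral sequence gives an exhaustive multiplicative filtration
$${\cal F}_0\subset{\cal F}_1\subset\cdots\subset H^*P$$
in which ${\cal F}_0$ is the image of $H^*Y_1\otimes H^*Y_2$. Up to a shift of degrees, ${\cal F}_s/{\cal F}_{s-1}$ is a subquotient of the $H^*Y_1\otimes H^*Y_2$-module $\Tor_s^{H^*Y}(H^*Y_1,H^*Y_2)$. By a theorem of Rector and Smith (\cite{R}, \cite{Sm}), every ${\cal F}_s$ is stable under $\St$.

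An $\St$-module is {\sl locally finite} if each of its elements lies in a finite dimensional submodule. If $H^*Y$ is locally finite, then every class $a$ of positive degree is nilpotent. Indeed, either $a^2=0$ by graded commutativity, or all the powers $a^{p^j}$ belong to $\St\cdot a$. Consequently
$$\mbox{\sl if $H^*Y$ is finitely generated and locally finite, it is finite dimensional.} \eqno(3)$$
The next lemma is well known (compare \cite{DW1}, \cite{Sc}).

\stm{Lemma 3}{If $X$ is simply connected and $H^*X$ is finitely generated, then $H^*(\Omega X)$ is locally finite.}

\pf Since $H^*X$ is Noetherian, each $\Tor_s^{H^*X}(k,k)$ is finite dimensional. So $H^*(\Omega X)$ is the union of the finite dimensional $\St$-submodules ${\cal F}_s$. \eop

\section{A mapping theorem for finite generation}

In this section $F\stackrel{j}{\to}E\to X$ is a fibration satisfying the hypotheses of Theorem B, with section $\sigma$ and with $H^*E$ finitely generated. We choose a base point $x_0\in X$ and take $\sigma(x_0)$ as base point of $F$ and of $E$. We put
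$$C=C^*X\,,\qquad A=C^*E\,,\qquad B=C^*F\,.$$
The algebra $H^*X$ is a retract of $H^*E$, and so is of finite type. Thus (1) applies. The space $F$ is connected and $H^*F$ is of finite type.

\subsection{Modules with finite dimensional cohomology}

The following lemma is a form of a truncation argument in \cite{DGI}. We give the proof because $E$ need not be simply connected.

\stm{Lemma 4}{Let $M$ be an $A$-module with $\dim H^*M=m$, $0<m<\infty$. There is a cofibre sequence of $A$-modules $M'\to M\to M''$ in which $M'$ is a shift of $k$ and $\dim H^*M''=m-1$.}

\pf Since $E$ is connected, we may replace $A$ by the normalized cochains on the singular simplices whose vertices all lie at the base point. This is a differential graded algebra $A'$ with $(A')^0=k$ and nothing in negative degrees. We represent $M$ by a differential graded $A'$-module. For any $n$ and any subspace $V\subset M^n$, the sum $V\oplus M^{>n}$ is then a differential submodule.

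Let $n$ be the largest integer such that $H^nM\neq 0$. Choose a complement $V$ of the cocycles in $M^n$, and a cocycle $x\in M^n$ which is not a coboundary. Put
$$M_0=V\oplus M^{>n}\,,\qquad M'=kx\oplus M_0\,.$$
The differential maps $V$ isomorphically onto $d(M^n)$, so $M_0$ is acyclic. Hence $M'$ is quasi-isomorphic to $M'/M_0$, which is the module $k$ placed in degree $n$. The map $H^*M'\to H^*M$ is injective, and we take $M''=M/M'$. \eop

\subsection{Restriction to the fibre}

The section intervenes at this point.

\stm{Lemma 5}{If $M$ is an $A$-module with $\dim H^*M=m<\infty$, then the ideal $(H^+F)^m$ annihilates $H^*(M\otimes_AB)$.}

\pf Consider first the module $k$. The section gives a morphism $\sigma^*:A\to C$ whose composite with $C\to A$ is the identity, and the augmentation of $A$ factors through $\sigma^*$. By (1) we have equivalences of algebras
$$C\otimes_AB\simeq C\otimes_A(A\otimes_Ck)\simeq C\otimes_Ck\simeq k\,.$$
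The morphism of algebras $B\to k\otimes_AB$ factors as
$$B\longrightarrow C\otimes_AB\longrightarrow k\otimes_AB\,.$$
The middle term has no cohomology in positive degrees. Therefore $H^+F$ maps to zero in the algebra $H^*(k\otimes_AB)$, and so annihilates it.

We now argue by induction on $m$, the case $m=0$ being trivial. The cofibre sequence of Lemma 4 gives an exact sequence of $H^*F$-modules
$$H^*(M'\otimes_AB)\to H^*(M\otimes_AB)\to H^*(M''\otimes_AB)\,.$$
The first term is annihilated by $H^+F$ and the last by $(H^+F)^{m-1}$. \eop

\subsection{Koszul modules over the cochains of an $H$-space}

By the Hopf--Borel theorem (\cite{Bo}; \cite{MM}, section 7), the cohomology of a connected $H$-space, when it is of finite type, is isomorphic as an algebra to a finite or countable tensor product
$$H=H_1\otimes H_2\otimes\cdots$$
in which $H_i$ is generated by one non-zero class $x_i$ of positive degree. We apply this to $H=H^*F$. Write $H_{\leq n}$ for the tensor product of the first $n$ factors and $H_{>n}$ for that of the others. Each $H_{\leq n}$ is Noetherian.

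\stm{Lemma 6}{Let ${\bf w}$ be a finite sequence of classes of positive even degree in $H^*F$. If $H^*(B/{\bf w})$ is annihilated by $(H^+F)^m$ for some $m$, then $H^*F$ is a finitely generated algebra.}

\pf Suppose that there are infinitely many factors $H_i$. A presentation of an $H$-module by a finite matrix involves only finitely many of the $x_i$. So a graded $H$-module is finitely presented if and only if, for all large $n$, it has the form
$$N\otimes_{H_{\leq n}}H=N\otimes_kH_{>n}\,,\eqno(4)$$
with $N$ a finitely generated $H_{\leq n}$-module depending on $n$.

Given a class $w$ of even degree, take $n$ so large that $w\in H_{\leq n}$. The kernel and the cokernel of $w$ on the module (4) are obtained from its kernel and cokernel on $N$ by tensoring with $H_{>n}$. They are thus finitely presented. An extension of finitely presented modules is finitely presented. By (2) and induction on the length of ${\bf w}$, the module $H^*(B/{\bf w})$ is finitely presented, and we write it in the form (4).

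This module is not zero. Indeed the classes of ${\bf w}$ map to zero in $k$, so the cohomology of $(B/{\bf w})\otimes_Bk$ has dimension $2^d$, where $d$ is the length of ${\bf w}$. Choose $y\neq0$ in $N$. Then
$$x_{n+1}x_{n+2}\cdots x_{n+m}\cdot(y\otimes 1)=\pm\, y\otimes x_{n+1}x_{n+2}\cdots x_{n+m}\neq 0\,,$$
which contradicts the hypothesis. \eop

\subsection{Proof of Theorem B}

Choose ${\bf z}=(z_1,\dots,z_d)$ in $H^*E$ as in Lemma 1, and put $m=\dim H^*(A/{\bf z})$ and $w_i=j^*z_i$. Since $B/{\bf w}\simeq(A/{\bf z})\otimes_AB$, Lemma 5 shows that $(H^+F)^m$ annihilates $H^*(B/{\bf w})$. By Lemma 6 the algebra $H^*F$ is finitely generated.

It follows from (2) that $H^*(B/{\bf w})$ is a finitely generated $H^*F$-module. As it is annihilated by $(H^+F)^m$, it is finite dimensional. Put $B_i=B/(w_1,\dots,w_i)$. We show by descending induction on $i$ that $H^*B_i$ is finitely generated over $H^*E$. This holds for $i=d$. If it holds for $i$, then it holds for the submodule
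$$H^*B_{i-1}/z_iH^*B_{i-1}\subset H^*B_i\,.$$
Now $H^*B_{i-1}$ is bounded below and $z_i$ has positive degree, so lifts of generators of this quotient generate $H^*B_{i-1}$. The case $i=0$ is the theorem. \eop

\noindent{\bf Remark.} Neither the section nor the $H$-space structure can be omitted. In the path fibration over $S^3$, the fibre is an $H$-space with infinite dimensional cohomology and the total space is contractible. The retraction $S^2\vee S^3\to S^3$ has a section, and its homotopy fibre is an infinite wedge of spheres.

\section{Proof of Theorem A}

\subsection{Necessity}

Suppose that $H^*(LX)$ is finitely generated.

Assume first that $X$ is simply connected. Then $LX$ is connected, and Theorem B applies to the evaluation fibration. So $H^*(\Omega X)$ is a finitely generated algebra. The retract $H^*X$ of $H^*(LX)$ is also finitely generated, and by Lemma 3, $H^*(\Omega X)$ is locally finite. By (3) it is finite dimensional.

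In the general case put $\pi=\pi_1X$, and denote by $\widetilde X$ the universal cover of $X$ and by $L_0X\subset LX$ the component of the contractible loops. The algebra $H^*(L_0X)$ is a quotient of $H^*(LX)$, hence is finitely generated. The map $L\widetilde X\to L_0X$ is a regular covering with group $\pi$. By Lemma 2, $H^*(L\widetilde X)$ is a finitely generated algebra. The first case shows that $H^*(\Omega\widetilde X)$ is finite dimensional, and $\Omega X$ is homotopy equivalent to $\pi\times\Omega\widetilde X$.

\subsection{Sufficiency}

Suppose that $H_*(\Omega X;\Fp)$ is finite dimensional. Since $\pi$ is a finite $p$-group, it acts nilpotently on every $\Fp[\pi]$-module. By \cite{BK}, the completion $X\to X^\wedge_p$ is then a mod $p$ homology equivalence, and so is its loop map. Thus $X^\wedge_p$ is the classifying space of a $p$-compact group.

Dwyer and Wilkerson proved that the mod $p$ cohomology of the classifying space of any $p$-compact group is a finitely generated algebra (\cite{DW2}). Hence $H^*X$ is finitely generated. Lemma 2, applied to the evaluation fibration, shows that $H^*(LX)$ is a finitely generated $H^*X$-module. \eop

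The proof yields a little more than the statement.

\stm{Corollary 1}{Let $X$ be as in Theorem A. If $H^*(LX;\Fp)$ is finitely generated as an algebra, then it is finitely generated as a module over $H^*(X;\Fp)$.}

\subsection{Examples}

For $r\geq1$, the rational cohomology of $LS^{2r+1}$ is the free graded commutative algebra on two classes, of degrees $2r+1$ and $2r$. So Theorem A has no direct analogue over $\Q$. Theorem B remains valid there; it is Lemma 3 which is particular to characteristic $p$.

Now let $X=B{\rm Spin}(10)$ and $p=2$. By Theorem A, $H^*(LX)$ is finitely generated. On the other hand $H^*X$ is not a polynomial algebra (\cite{Q}), so it is not smooth. By \cite{AI}, its Hochschild homology algebra is not finitely generated. This last algebra is the term $E_2$ of the Eilenberg--Moore spectral sequence converging to $H^*(LX)$. Thus finite generation of $H^*(LX)$ does not imply finite generation of $E_2$, which is why Theorem A cannot be reduced in this way to the theorem for rings.

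We do not know whether Theorem A holds for an arbitrary finite fundamental group.

\section{Steenrod operations and the rotation operator}

Let $\rho:S^1\times LX\to LX$ be the rotation of loops and $\iota\in H^1(S^1)$ the generator. The operator $\Delta$ is defined by
$$\rho^*(a)=1\otimes a+\iota\otimes\Delta a\,.$$
It is a derivation, since $\iota^2=0$. It satisfies $\Delta^2=0$, since $\rho$ is an action and $H_2(S^1)=0$. It commutes up to sign with $\St$, since the operations of positive degree vanish on $\iota$.

\vspace{3mm}\noindent{\bf Proof of Theorem C.} Suppose that a finite set $S$ of homogeneous classes generates $H^*(LX)$ under all these operations. Replacing $S$ by $S\cup\Delta S$, we may assume that the span of $S$ is stable under $\Delta$. The subalgebra generated by $\St\cdot S$ is then stable under $\St$, by the Cartan formula, and under $\Delta$. It is therefore all of $H^*(LX)$.

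The space $LX$ is the homotopy pullback of two copies of the diagonal $X\to X\times X$. Consider the corresponding filtration of section 2.4. Here ${\cal F}_0$ is the image of $H^*X$. Since $H^*X\otimes H^*X$ is Noetherian, each
$$\Tor_s^{H^*X\otimes H^*X}(H^*X,H^*X)$$
is a finitely generated $H^*X$-module, and so is each ${\cal F}_s$.

Choose $s$ such that $S\subset{\cal F}_s$. Then $\St\cdot S\subset{\cal F}_s$. Algebra generators of $H^*X$, together with module generators of ${\cal F}_s$, thus form a finite set of algebra generators of $H^*(LX)$. By Theorem A, $H_*(\Omega X;\Fp)$ is finite dimensional, contrary to the hypothesis. \eop

\noindent{\bf Remark.} The hypothesis on $H^*X$ is needed. For $X=K(\Z,3)$ we have $LX\simeq K(\Z,3)\times K(\Z,2)$, whose cohomology is generated by two classes as an algebra over $\St$.

\section{Integer coefficients}

\subsection{The top degree of a loop space}

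To pass from the individual primes to the integers we need a bound which is uniform in $p$. It is given by a result of Browder (\cite{Br}), whose proof we recall in the form that we use.

\stm{Lemma 7}{Let $G$ be a connected loop space such that each $H_i(G;\Z)$ is finitely generated. If $H_*(G;\Fp)$ is finite dimensional, then its top degree is equal to the top degree of $H_*(G;\Q)$.}

\pf Each term $(E^r,d)$ of the homology Bockstein spectral sequence is a finite dimensional connected differential Hopf algebra, and $E^\infty$ has the same Betti numbers as $H_*(G;\Q)$. A finite dimensional connected Hopf algebra is a Frobenius algebra. So the elements of $E^r$ annihilated by all elements of positive degree form a line, spanned by a class $u$ of top degree.

If $a\in E^r$ has positive degree, then $au=0$. The unit is not a boundary, so $da$ is zero or has positive degree, and $(da)u=0$ as well. The Leibniz rule gives $a\,du=0$. Hence $du$ is a multiple of $u$, and it is zero for degree reasons. As $u$ has top degree it is not a boundary. Thus $E^{r+1}$ has the same top degree as $E^r$. \eop

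\subsection{Proof of Theorem D}

Put $G=\Omega X$, and suppose that the ring $H^*(LX;\Z)$ is finitely generated. Its retract $H^*(X;\Z)$ is then finitely generated in each degree. The same holds for $H_*(X;\Z)$ (\cite{Ha}, Proposition 3F.12), and hence for $H_*(G;\Z)$.

For each prime $p$ there is an exact sequence of $H^*(LX;\Z)$-modules
$$0\to H^*(LX;\Z)/p\to H^*(LX;\Fp)\to\{x\in H^{*+1}(LX;\Z)\,:\,px=0\}\to0\,.$$
So $H^*(LX;\Fp)$ is a finitely generated module, and therefore a finitely generated algebra. By Theorem A, $H_*(G;\Fp)$ is finite dimensional. By Lemma 7 its top degree $N$ does not depend on $p$. For $i>N$ the finitely generated group $H_i(G;\Z)$ has zero reduction modulo every prime, and so vanishes.

Thus $\bigoplus_iH_i(G;\Z)$ is finitely generated. By the theorem of Bauer, Kitchloo, Notbohm and Pedersen (\cite{BKNP}), a loop space with this property has the homotopy type of a closed smooth manifold, and in particular of a finite complex.

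\vspace{2mm}
Conversely, suppose that $G$ has the homotopy type of a finite complex of dimension $N$. Each $H^i(X;\Z)$ is finitely generated, and hence so is each component $Q^i$ of the module of indecomposables of $H^*(X;\Z)$. We show that $Q^i=0$ for large $i$.

If $p$ is odd and $H_*(G;\Z)$ has no $p$-torsion, then by Borel's theorems (\cite{Bo}) $H^*(X;\Fp)$ is a polynomial algebra on classes of even degrees at most $N+1$. In that case $H^*(X;\Fp)=H^*(X;\Z)/p$, so $Q^i/p=0$ for $i>N+1$.

Finitely many primes remain. For each of them $X^\wedge_p$ is the classifying space of a $p$-compact group. By (\cite{ACFJS}, Theorem 4.2), the cohomology of such a space with coefficients in the $p$-adic integers $\Z_p$ is Noetherian. So $H^*(X;\Z)\otimes\Z_p=H^*(X;\Z_p)$ is a finitely generated $\Z_p$-algebra, and $Q^i\otimes\Z_p=0$ for large $i$. This proves that the ring $H^*(X;\Z)$ is finitely generated.

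Each $H^*(X;H^q(G;\Z))$ is a finite sum of modules $H^*(X;\Z)$ and $H^*(X;\Z/r)$, and so is finitely generated over $H^*(X;\Z)$. The Serre spectral sequence of the evaluation fibration has finitely many rows. Therefore $H^*(LX;\Z)$ is a finitely generated $H^*(X;\Z)$-module. \eop

\section{Spaces of higher dimensional spheres}

\subsection{Local finiteness and iterated loops}

We use the following form of Miller's theorem and its converse, due to Lannes and Schwartz (\cite{LS}; \cite{Sc}, section 8.6). Let $Y$ be a connected nilpotent space with finitely generated homotopy groups and finite fundamental group. Then $H^*Y$ is locally finite if and only if the space of based maps $\Map_*(B\Z/p,Y)$ is weakly contractible.

For a connected $H$-space $Y$ with finitely generated homotopy groups, the condition on $\pi_1$ can be dropped. Indeed, let $Y'$ be the covering corresponding to the torsion subgroup of $\pi_1Y$. The multiplication gives an equivalence $(S^1)^r\times Y'\simeq Y$, and the torus affects neither of the two properties.

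Denote by $\Omega^i_0X$ the component of the constant map in $\Omega^iX$.

\stm{Lemma 8}{Let $X$ be simply connected, with finitely generated homotopy groups and with $H^*X$ finitely generated. For every $i\geq1$, the space $\Omega_0^iX$ and its universal cover have locally finite cohomology.}

\pf By Lemma 3 and the theorem just recalled, $\Map_*(B\Z/p,\Omega X)$ is weakly contractible. So is its iterated loop space $\Map_*(B\Z/p,\Omega_0^iX)$. The space of based maps into the universal cover of $\Omega^i_0X$ is a non-empty union of components of the latter, and is also weakly contractible. We conclude by the same theorem. \eop

\subsection{Proof of Theorem E}

Since $X$ is simply connected, evaluation at the base point gives a fibration
$$\Omega_0^nX\longrightarrow\Map_0(S^n,X)\longrightarrow X\,,$$
and the constant maps form a section.

If the homotopy groups of $X$ are as in the statement, the fibre is $\Fp$-acyclic and $H^*X$ is a polynomial algebra on finitely many classes of degree $2$. Then $H^*(\Map_0(S^n,X))=H^*X$ is finitely generated.

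Conversely, suppose that $H^*(\Map_0(S^n,X))$ is finitely generated. So is its retract $H^*X$, and by Theorem B so is $H^*(\Omega_0^nX)$. By Lemma 8 and (3), $H^*(\Omega^n_0X)$ is finite dimensional.

Let $Y$ be the universal cover of $\Omega_0^{n-1}X$, so that $\Omega Y\simeq\Omega_0^nX$. By section 4.2, $H^*Y$ is finitely generated. Since $n-1\geq1$, Lemma 8 and (3) show that it is finite dimensional. In the Serre spectral sequence of the path fibration of $Y$, the product of top classes of $H^*Y$ and $H^*(\Omega Y)$ survives. It must have degree zero, so $Y$ is $\Fp$-acyclic. Consequently $\pi_iX$ is finite of order prime to $p$ for all $i>n$.

Suppose that $\pi_mX\otimes\Fp\neq0$ for some $m\geq3$, and take $m$ maximal. The universal cover of $\Omega_0^{m-2}X$ then has the mod $p$ cohomology of $K(\pi_mX,2)$, which contains a non-nilpotent class of degree $2$. This contradicts Lemma 8. So all the groups $\pi_iX$, $i\geq3$, are finite of order prime to $p$.

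It follows that $\Omega X$ has the mod $p$ cohomology of $K(\pi_2X,1)$. If $\pi_2X$ had $p$-torsion, this algebra would contain a non-nilpotent class of degree $2$, in contradiction with Lemma 3. \eop

\end{document}
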